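\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newcommand{\eps}{\varepsilon}
\newcommand{\Pd}{\mathcal{P}_d}
\newcommand{\Sd}{\mathcal{S}_d}
\newcommand{\SdL}{\mathcal{S}_{d,L}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\disk}{\mathbb{D}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\dist}{dist}
\newcommand{\lineclear}{\rule{0pt}{0pt}\nopagebreak\par\nopagebreak\noindent}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{remark}
\newtheorem{Remark}{Remark}

\title[One Random Point per Square for Newton's Method]{One random point
per square: a short proof that few starting points suffice for Newton's
method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bollob\'as, Lackmann and Schleicher proved that a universal probabilistic
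set of $O(d(\log\log d)^2)$ starting points for Newton's method meets,
with high probability, the immediate basins of \emph{all} roots of any
normalized complex polynomial of degree $d$. We give a short proof: cover
a thin annulus by small squares and choose one random point in each. The
only geometric fact needed is that every channel of a basin contains a
round disk of controlled size, and this comes from Koebe's one-quarter
theorem. Failure probability $\eps$ is achieved with
$O(d(\log\log(d/\eps))^2)$ points.
\end{abstract}

\maketitle

\section{Introduction}

Newton's method quickly improves a good approximation to a root of a
polynomial. Using it to find all the roots, with no approximations to
begin with, is a global problem, and there are two obstacles:
\begin{itemize}
\item
whole open sets of starting points may fail to converge to any root;
\item
among the points that do converge, most may lead to the same few roots.
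\end{itemize}
One would therefore like a small set of starting points, chosen before the
polynomial is known, from which every root is reached.

Hubbard, Schleicher and Sutherland \cite{HSS} found a deterministic set of
about $1.11\,d(\log d)^2$ such points for polynomials of degree $d$.
Bollob\'as, Lackmann and Schleicher \cite{BLS} showed that randomness
reduces the number to $O(d(\log\log d)^2)$. The purpose of this note is to
give a simpler proof of their theorem.

Let $\Pd$ denote the set of complex polynomials of degree $d$ whose roots
all lie in the open unit disk $\disk$. The \emph{basin} of a root $\alpha$
of $p\in\Pd$ consists of the points that converge to $\alpha$ under
iteration of $N(z)=z-p(z)/p'(z)$. It is open, and its component containing
$\alpha$ is the \emph{immediate basin}.

\begin{theorem}[Few Random Starting Points Find All Roots]
\label{Thm:Main}\lineclear
Let $d\ge3$ and $L\ge2$. The random set $\SdL$ constructed below has fewer
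than $400\,dL^2$ points. For each $p\in\Pd$, it meets the immediate basins
of all roots of $p$ with probability at least $1-d\exp(-10e^L)$.

In particular, taking $L=\max\{2,\log\log d\}$ gives a set $\Sd$ of
$O(d(\log\log d)^2)$ points for which this probability is greater than
$1-1/d$.
\end{theorem}

The last sentence is \cite[Theorem~1]{BLS}. As there, the set is
\emph{explicit and universal}: its distribution is given explicitly and
does not depend on $p$.

\medskip\noindent
\emph{Construction of the set $\SdL$.}
Put
\[
A:=\bigl\{z\in\C\colon 3-2/d<|z|<3+2/d\bigr\}
\qquad\text{and}\qquad s:=\frac1{2dL}\;.
\]
Tile the plane by the squares of the lattice $s\Z+is\Z$. In every square
that meets $A$, choose one point uniformly at random, independently for
different squares. These points form $\SdL$.

\medskip\noindent
\emph{Relation to earlier work.}
An immediate basin reaches $\infty$ through one or more \emph{channels}.
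The idea that a root has either one wide channel, which is hit with
certainty, or many narrow ones, which together have large area, is due to
\cite{BLS}. There the two cases need two sets of points and two geometric
arguments. The first uses extremal length and the Gr\"otzsch inequality
for quadrilaterals cut out of the channels. The second uses extremal
length again, distortion estimates for the linearization of $N$ at
$\infty$, and Karamata's inequality. Both build on the description of
channels and their moduli in \cite{HSS}.

Here all of this is replaced by one statement about round disks
(Lemma~\ref{Lem:Disks}), and one set of points serves both cases. We
assume only Przytycki's theorem that immediate basins are simply
connected, which \cite{BLS} also assumes, and textbook facts that can be
found in \cite{M}.

Several ingredients have a history. The two lemmas of
Section~\ref{Sec:Multipliers} are known from \cite{HSS}; we include their
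proofs. That the boundary fixed points of the disk model yield paths to
$\infty$ is known from \cite{Pr} and \cite[Proposition~6]{HSS}. Estimating
the width of a basin from this model and Koebe's theorems goes back to
Manning \cite{Ma} and Sutherland \cite{Su}. Schleicher \cite{Sch} converts
the hyperbolic length of a Newton step into distance from the boundary,
and then into area, in order to count iterations. Choosing one random
point per cell is the classical method of stratified sampling; see for
instance \cite{Ha}.

\section{Channels and Their Multipliers}
\label{Sec:Multipliers}

Fix $p\in\Pd$, with roots $\alpha_1,\dots,\alpha_d$ repeated according to
multiplicity. The finite fixed points of $N$ are exactly these roots. We
first look at $N$ on $E:=\{z\in\C\colon|z|>1\}$.

\begin{lemma}
\label{Lem:Outside}
If $|z|\ge1$, then $|N(z)|<(1-1/d)|z|+1/d$. Every $x\in E$ has exactly one
$N$-preimage $g(x)$ in $E$, and $g\colon E\to E$ is holomorphic.
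\end{lemma}

\begin{proof}
For $|z|\ge1$, the image of $\disk$ under $\zeta\mapsto1/(z-\zeta)$ is a
disk or a half-plane, hence convex. So there is a $\zeta\in\disk$ with
\[
\frac{p'(z)}{d\,p(z)}=\frac1d\sum_{j=1}^d\frac1{z-\alpha_j}
=\frac1{z-\zeta}\;.
\]
Thus $N(z)=(1-1/d)z+\zeta/d$, which gives the inequality. For $x\in E$,
it follows that $N-x$ has no poles in $E$, and has winding number $0$
along the unit circle and $1$ along large circles. It therefore has
exactly one zero $g(x)$ in $E$. This zero is simple, so $g$ is
holomorphic.
\end{proof}

If all roots coincide, then $N$ is an affine contraction, the immediate
basin is $\C$, and every starting point succeeds. Assume from now on that
this is not the case. Fix a root $\alpha$ and let $U$ be its immediate
basin; then $U\ne\C$. By Przytycki's theorem (\cite{Pr}; see also
\cite[Theorem~2.7]{MS}), $U$ is simply connected. Choose a conformal
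isomorphism $h\colon\disk\to U$ with $h(0)=\alpha$. Since $U$ is a
component of $N^{-1}(U)$, the map
\[
f:=h^{-1}\circ N\circ h\colon\disk\to\disk
\]
is proper, so it is a finite Blaschke product. Let $q_1,\dots,q_k$ be its
fixed points on $\partial\disk$, with multipliers $\lambda_i:=f'(q_i)$.
These fixed points correspond to the channels of $U$; for us, ``channel''
is only a name for the index $i$.

\begin{lemma}
\label{Lem:Multipliers}
All $\lambda_i$ are real and greater than $1$, and
\begin{equation}
\sum_{i=1}^k\frac1{\lambda_i-1}\ge1\;.
\label{Eq:Sum}
\end{equation}
\end{lemma}

\begin{proof}
We have $f(0)=0$ and $c:=f'(0)=N'(\alpha)=1-1/m\in[0,1)$, where $m$ is the
multiplicity of $\alpha$. So $f$ is not a rotation and has degree at least
$2$. Summing over the zeros $a$ of $f$, one of which is $0$, we get
\[
\frac{wf'(w)}{f(w)}=\sum_a\frac{1-|a|^2}{|w-a|^2}>1
\qquad\text{for }|w|=1\;.
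\]
Hence $\lambda_i>1$. By the Schwarz lemma and reflection in
$\partial\disk$, the only other fixed points of $f$ are $0$ and $\infty$,
both with multiplier $c$. For a rational map with no fixed point of
multiplier $1$, the fixed point formula \cite[\S12]{M} says that the
numbers $1/(1-\text{multiplier})$ add up to $1$ over all fixed points.
Therefore $\sum_i1/(\lambda_i-1)=2/(1-c)-1\ge1$.
\end{proof}

\section{Disks in the Channels}

Write $\ell_i:=\log\lambda_i$ and $\delta(z):=\dist(z,\partial U)$. We
will find a curve along which one Newton step takes time $\ell_i$, and
whose speed is at most twice its distance from $\partial U$. To keep up
with the Newton steps, this curve must somewhere be far from $\partial U$.

\begin{lemma}
\label{Lem:Curve}
For each $i$ there is a smooth curve $\gamma\colon\R\to U$ such that
\begin{enumerate}
\item[(a)] $N(\gamma(t))=\gamma(t+\ell_i)$ for all $t$;
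\item[(b)] $|\gamma'(t)|\le2\delta(\gamma(t))$ for all $t$;
\item[(c)] $h^{-1}(\gamma(t))\to q_i$ and $\gamma(t)\to\infty$ as
$t\to-\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
We drop the index $i$. Koenigs' linearization theorem at the repelling
fixed point $q$ \cite[\S8]{M} provides a meromorphic function $\Phi$ on
$\C$ with
\[
\Phi(0)=q,\qquad\Phi'(0)=-q,\qquad\Phi(\lambda u)=f(\Phi(u))\;.
\]
If $\Re u>0$, then
$\Phi(u/\lambda^n)=q\bigl(1-u/\lambda^n+O(\lambda^{-2n})\bigr)$ lies in
$\disk$ for large $n$, and hence so does
$\Phi(u)=f^{\circ n}(\Phi(u/\lambda^n))$. Thus $h\circ\Phi$ maps the right
half-plane holomorphically into $U$. Put
\[
\gamma(t):=h(\Phi(e^t))\;.
\]
Then (a) and the first half of (c) are clear.

We use hyperbolic metrics of curvature $-1$. The curve $t\mapsto e^t$ has
speed $1$ in the right half-plane, so by the Schwarz--Pick lemma $\gamma$
has speed at most $1$ in $U$. By Koebe's one-quarter theorem, the
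hyperbolic density of the simply connected domain $U$ is at least
$1/(2\delta)$ \cite[Appendix~A]{M}. This proves (b).

Since $\delta$ is $1$-Lipschitz, (b) gives
$\delta(\gamma(t+\tau))\le e^{2\tau}\delta(\gamma(t))$ for $\tau\ge0$.
Integrating (b) over $[t,t+\ell]$, we obtain
\[
|N(\gamma(t))-\gamma(t)|\le(e^{2\ell}-1)\,\delta(\gamma(t))\;.
\]
Suppose that $\gamma(t)$ accumulates at some $x\in\C$ as $t\to-\infty$.
Then $x\in\partial U$ by the first half of (c), and the last inequality
forces $N(x)=x$. So $x$ is a root. But every root is an interior point of
its own immediate basin, so it cannot lie on $\partial U$. Hence
$\gamma(t)\to\infty$.
\end{proof}

\begin{lemma}
\label{Lem:Disks}
The set $U\cap A$ contains pairwise disjoint open disks $D_1,\dots,D_k$,
where $D_i$ has radius $1/(d\max\{\ell_i,1\})$.
\end{lemma}

\begin{proof}
Fix $i$ and let $\gamma$ be the curve from Lemma~\ref{Lem:Curve}. It comes
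from $\infty$, and it enters $\disk$ because $\gamma(n\ell_i)\to\alpha$ as
$n\to\infty$. Let $b$ be the first time with $|\gamma(b)|=3-1/d$; then
$\gamma(t)\in E$ for all $t\le b$. By Lemma~\ref{Lem:Outside},
\[
1\le|z|\le3+1/d\quad\Longrightarrow\quad|N(z)|<3-1/d\;.
\]
Since $N(\gamma(b-\ell_i))=\gamma(b)$, it follows that
$|\gamma(b-\ell_i)|>3+1/d$. So on some subinterval of $[b-\ell_i,b]$, the
curve crosses the annulus $3-1/d\le|z|\le3+1/d$ without leaving it, and
thus covers a distance of at least $2/d$. At some time $t_i$ in this
subinterval we have $|\gamma'(t_i)|\ge2/(d\ell_i)$, and then
$\delta(\gamma(t_i))\ge1/(d\ell_i)$ by (b). Let $D_i$ be the disk of the
stated radius centered at $\gamma(t_i)$. Then $D_i\subset U\cap A$.

To see that the disks are disjoint, pull them back by $g$; this is
possible because $A\subset E$. As $\gamma$ stays in $E$ up to time $t_i$,
property (a) gives $g^{\circ n}(\gamma(t_i))=\gamma(t_i-n\ell_i)$. The set
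$g^{\circ n}(D_i)$ is connected, lies in the basin of $\alpha$, and
contains this point of $U$, so it lies in $U$. We thus have holomorphic
maps
\[
h^{-1}\circ g^{\circ n}\colon D_i\to\disk\;,
\]
whose values at the center tend to $q_i\in\partial\disk$ by (c). By the
Schwarz--Pick lemma, their values at any fixed $x\in D_i$ stay within
bounded hyperbolic distance of those at the center, so they also tend to
$q_i$. Hence $q_i=\lim_nh^{-1}(g^{\circ n}(x))$ is determined by $x$, and
$x$ belongs to only one of the disks.
\end{proof}

\section{Hitting Thick and Thin Roots}

Following \cite{BLS}, we call $\alpha$ \emph{thick} if $\ell_i\le L$ for
some $i$, and \emph{thin} otherwise.

\begin{lemma}
\label{Lem:Hit}
If $\alpha$ is thick, then $\SdL$ always meets $U$. If $\alpha$ is thin,
then $\SdL$ misses $U$ with probability at most $\exp(-10e^L)$.
\end{lemma}

\begin{proof}
If $\ell_i\le L$, then $D_i$ has radius at least $1/(dL)=2s$. So it
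contains the whole square in which its center lies. This square meets $A$,
and therefore contains a point of $\SdL$.

Now suppose that $\ell_i>L$ for all $i$. For $x\ge2$, the function
$(e^x-1)/x^2$ is increasing, being the product of the positive increasing
functions $e^x/x^2$ and $1-e^{-x}$. Lemma~\ref{Lem:Disks} and
\eqref{Eq:Sum} therefore give
\[
\frac{\area(U\cap A)}{s^2}
\ge4\pi\sum_{i=1}^k\frac{L^2}{\ell_i^2}
\ge4\pi\sum_{i=1}^k\frac{e^L-1}{\lambda_i-1}
\ge4\pi(e^L-1)>10e^L\;.
\]
The squares $Q$ that meet $A$ cover $A$, and their points are independent.
So the probability that all these points miss $U$ is
\[
\prod_Q\Bigl(1-\frac{\area(U\cap Q)}{s^2}\Bigr)
\le\exp\Bigl(-\frac{\area(U\cap A)}{s^2}\Bigr)\le\exp(-10e^L)\;.
\qedhere
\]
\end{proof}

\section{Conclusion}

\begin{proof}[Proof of Theorem~\ref{Thm:Main}]
Each square has diameter $\sqrt2\,s<1/(2d)$. So the squares that meet $A$
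lie in the annulus $\bigl||z|-3\bigr|<5/(2d)$, which has area $30\pi/d$.
Their number is at most $30\pi/(ds^2)=120\pi dL^2<400\,dL^2$.

There are at most $d$ roots, so by Lemma~\ref{Lem:Hit} the probability
that some immediate basin is missed is at most $d\exp(-10e^L)$. For
$L=\max\{2,\log\log d\}$ we have $e^L\ge\log d$, and this probability is
at most $d^{-9}<1/d$.
\end{proof}

\begin{Remark}
To succeed with probability at least $1-\eps$, where $0<\eps<1$, take
$L=\max\{2,\log\log(d/\eps)\}$. This uses $O(d(\log\log(d/\eps))^2)$
points. Since
\[
\log\log(d/\eps)=\log\log d+\log\bigl(1+|\log\eps|/\log d\bigr)
\]
and $(\log(1+x))^2\le x$ for $x\ge0$, this implies the bound
$O(d(\log\log d)^2+d|\log\eps|)$ given in \cite{BLS}. For fixed $d$, it is
much smaller as $\eps\to0$.
\end{Remark}

\begin{Remark}
The degree of $f$ is at most $d$, so $f$ has at most $d+1$ fixed points,
two of which are $0$ and $\infty$. Thus $k\le d-1$, and \eqref{Eq:Sum}
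shows that some $\lambda_i$ is at most $d$. For $L=\max\{2,\log d\}$ every
root is therefore thick, and any choice of one point per square works.
This recovers the deterministic bound $O(d(\log d)^2)$ of \cite{HSS}.
\end{Remark}

\begin{Remark}
We have chosen the constants to keep the calculations short. Our leading
constant $120\pi$ is considerably larger than the $16/\pi$ of \cite{BLS}
and the $1.11$ of \cite{HSS}, where extremal length gives sharper
numerical values.
\end{Remark}

\begin{thebibliography}{BLS}

\bibitem[BLS]{BLS}
B\'ela Bollob\'as, Malte Lackmann, Dierk Schleicher, \emph{A small
probabilistic universal set of starting points for finding roots of
complex polynomials by Newton's method}. Mathematics of Computation
\textbf{82} 281 (2013), 443--457; arXiv:1009.1843.

\bibitem[Ha]{Ha}
Seymour Haber, \emph{A modified Monte-Carlo quadrature}. Mathematics of
Computation \textbf{20} (1966), 361--368.

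\bibitem[HSS]{HSS}
John Hubbard, Dierk Schleicher, Scott Sutherland, \emph{How to find all
roots of complex polynomials by Newton's method}. Inventiones Mathematicae
\textbf{146} (2001), 1--33.

\bibitem[Ma]{Ma}
Anthony Manning, \emph{How to be sure of finding a root of a complex
polynomial using Newton's method}. Boletim da Sociedade Brasileira de
Matem\'atica \textbf{22} (1992), 157--177.

\bibitem[MS]{MS}
Sebastian Mayer, Dierk Schleicher, \emph{Immediate and virtual basins of
Newton's method for entire functions}. Annales de l'Institut Fourier
\textbf{56} (2006), 325--336; arXiv:math/0403336.

\bibitem[M]{M}
John Milnor, \emph{Dynamics in one complex variable}, third edition.
Annals of Mathematics Studies \textbf{160}, Princeton University Press,
2006.

\bibitem[Pr]{Pr}
Feliks Przytycki, \emph{Remarks on the simple connectedness of basins of
sinks for iterations of rational maps}. In: Dynamical Systems and Ergodic
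Theory, Polish Scientific Publishers, Warszawa (1989), 229--235.

\bibitem[Sch]{Sch}
Dierk Schleicher, \emph{On the efficient global dynamics of Newton's
method for complex polynomials}. arXiv:1108.5773.

\bibitem[Su]{Su}
Scott Sutherland, \emph{Finding roots of complex polynomials with Newton's
method}. Thesis, Boston University, 1989.

\end{thebibliography}
\end{document}
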